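# The classification of quantum lens spaces in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isomorphism problem for the quantum lens spaces of Hong and Szymański, for every dimension and every order $r$ of the acting group. The complete invariant is an explicit list of products of consecutive weights, taken modulo the prime powers dividing $r$. This gives a closed formula for the number of isomorphism classes. The formula conjectured by Jensen, Klausen and Rasmussen for $4\nmid r$ holds in all dimensions exactly when $r$ is squarefree. We also classify the quotients by semifree actions. For prime $r$, this settles the problem with no restriction on the weights.

## 1. Introduction

Fix $q\in(0,1)$ and $r\ge2$. For $m=(m_0,\dots,m_n)\in(\mathbb Z/r)^{n+1}$, the quantum lens space
$$\mathcal L(r;m)=C(L_q^{2n+1}(r;m))$$
is the fixed point algebra of the Vaksman–Soibelman sphere $C(S_q^{2n+1})$ under $z_i\mapsto \zeta^{m_i}z_i$, where $\zeta$ is a primitive $r$-th root of unity. Call $m$ *free* if every $m_i$ is a unit. We write $\varphi$ for Euler's function.

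### Previous results

Hong and Szymański [HS] showed that $\mathcal L(r;m)$ is a graph algebra when $m$ is free. It determines $n$, and it determines $r$ if $n\geq1$. They left open how it depends on $m$. The following was known.

* Eilers, Restorff, Ruiz and Sørensen [ERRS1, ERRS2] reduced the question to an equivalence problem for integer matrices. They solved it in terms of the weights for free $m$ and $n\le3$.
* Jensen, Klausen and Rasmussen [JKR] studied the number $N(r,n)$ of isomorphism classes with free weights. They found the least $n$ with $N(r,n)>1$ and proved
$$N(r,n)\ \ge\ \prod_{p\mid r}(p-1)^{\max(0,\,n+1-p)}.\tag{1}$$
On the basis of computer experiments, they conjectured equality whenever $4\nmid r$.
* Gotfredsen and Zegers [GZ], correcting [BS], gave a graph model for arbitrary weights. They treated the classification for $n\le 3$ when exactly one weight is not a unit.

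Thus explicit classifications had reached dimension $7$; see also the account in the introduction of [EZ].

### New results

**Theorem A.** *Let $m,m'\in(\mathbb Z/r)^{n+1}$ be free. The following are equivalent.*

1. *$\mathcal L(r;m)$ and $\mathcal L(r;m')$ are isomorphic.*
2. *They are stably isomorphic.*
3. *For every prime power $p^j\mid r$ with $j\ge1$, and every $i$ with $p^{j-1}\le i\le n+1-p^j$,*
$$m_i\,m_{i+1}\cdots m_{i+\varphi(p^j)-1}\ \equiv\ m'_i\,m'_{i+1}\cdots m'_{i+\varphi(p^j)-1}\pmod{p^j}.$$

In words: discard $p^{j-1}$ weights at each end, and record modulo $p^j$ all products of $\varphi(p^j)$ consecutive remaining weights.

**Corollary B.** *Put $\nu(p^j)=\max(0,\,n+2-p^j-p^{j-1})$. Then*
$$N(r,n)=\prod_{p\mid r}(p-1)^{\nu(p)}\prod_{p^j\mid r,\ j\ge2}p^{\nu(p^j)}.$$
*All classes contain the same number of weight vectors.*

So equality holds in (1) for all $n$ if and only if $r$ is squarefree. The conjecture of [JKR] first fails for $r=9$ in dimension $23$, where there are $1536$ classes instead of $512$. For example, if $n=11$, changing $m_5$ from $1$ to $4$ in $(1,\dots,1)$ changes the algebra.

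For large $n$, the number $N(r,n)$ is a constant multiple of $\varphi(r)^n$. Hence the algebra determines the *ordered* list of weights up to a number of possibilities that is bounded independently of the dimension.

Call $m\ne0$ *semifree* if each $m_i$ is a unit or zero. If $r$ is prime, every $m\neq0$ is semifree, and $m=0$ gives the sphere itself. Put
$$\alpha(m)=\min\{i:m_i\ne0\},\qquad Z(m)=\{i>\alpha(m):m_i=0\}.$$

**Theorem C.** *Let $m,m'\in(\mathbb Z/r)^{n+1}$ be semifree. Then $\mathcal L(r;m)$ and $\mathcal L(r;m')$ are isomorphic if and only if they are stably isomorphic. This happens if and only if $\alpha(m)=\alpha(m')=:\alpha$, $Z(m)=Z(m')=:Z$, and the following holds.*

* *If $Z=\emptyset$, the free vectors $(m_\alpha,\dots,m_n)$ and $(m'_\alpha,\dots,m'_n)$, reindexed from $0$, satisfy the congruences of Theorem A.*
* *If $Z\ne\emptyset$, there is a unit $c\in\mathbb Z/r$ with $m_i'=cm_i$ for all $\alpha<i<n$.*

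We do not treat weights that are neither units nor zero. These occur only for composite $r$.

### Method

We avoid counting paths. Section 2 turns the matrix problem into a question about additive endomorphisms of the augmentation ideal of $\mathbb Z[\mathbb Z/r]$. Section 3 contains the main new step: a duality which identifies the obstructions with the relations in a graded ring in two variables. That ring is closely related to the graded group rings determined by Passi–Vermani [PV] and Hales [Ha]. We compute it directly in Section 4. Sections 5 and 6 prove the theorems.

## 2. From graphs to filtered groups

### The two results we use

Let $m$ be semifree and $\alpha=\alpha(m)$. The graph $E_m$ has vertices $(i,a)$ for $0\le i\le n$, where $a=0$ if $i<\alpha$ and $a\in\mathbb Z/r$ if $i\ge\alpha$. It has one edge
$$(i,a)\longrightarrow(j,a+m_i)\qquad\text{for each }j\ge i.$$
We call $i$ the *level* of $(i,a)$. A level with unit weight is a single cycle. A level with weight zero is a disjoint union of loops.

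The *base vertices* are the vertices $(i,0)$ together with all vertices on levels of weight zero. The graph $\Gamma_m$ has the base vertices as its vertices. Its edges are the paths of positive length in $E_m$ between base vertices that have no base vertex in their interior.

**Fact 1** ([HS]; [GZ, (3.1) and Theorem 3.7]). *The algebra $\mathcal L(r;m)$ is isomorphic to $C^*(\Gamma_m)$, and to a full corner of $C^*(E_m)$.*

A matrix is *unitriangular* if it is an upper triangular integer matrix with ones on the diagonal. Write $B\sim B'$ if $UBV=B'$ for some unitriangular $U,V$.

**Fact 2** ([ERRS1, Theorem 7.1]; [ERRS2, Proposition 14.8]). *Suppose two graphs have unitriangular adjacency matrices $A,A'$ of the same size, with all entries above the diagonal positive. Then their $C^*$-algebras are isomorphic if and only if they are stably isomorphic, if and only if $A-1\sim A'-1$.*

Fact 2 applies to $\Gamma_m$ whenever $Z(m)=\emptyset$. In that case its adjacency matrix $A_m$ satisfies
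$$A_m-1=\begin{pmatrix}0&C_m\\0&0\end{pmatrix},$$
where $C_m$ is an upper triangular $n\times n$ matrix. Block multiplication shows that $A_m-1\sim A_{m'}-1$ if and only if $C_m\sim C_{m'}$. If $m$ is free, the diagonal entries of $C_m$ equal $r$, because a path from level $i$ to level $i+1$ can leave the cycle at any of $r$ places.

### The augmentation filtration

Let $R=\mathbb Z[x]/(x^r-1)$ and $I=(1-x)R$. Put
$$g_r(t)=\frac{(1+t)^r-1}{t}.$$
With $t=x-1$, multiplication by $t$ identifies $\mathbb Z[t]/(g_r)$ with $I$. In this ring $t$ is not a zero divisor, and the quotient by $t$ is $\mathbb Z/r$. Hence $I^i/I^{i+1}\cong\mathbb Z/r$ for $i\ge1$, generated by $(1-x)^i$. Also $1-x^a\equiv a(1-x)\pmod{I^2}$, and $1-x^a$ generates $I$ when $a$ is a unit.

For a finite graph $G$ without sinks, let $K(G)$ be the abelian group generated by the vertices, with the relations
$$v=\sum_{\text{edges }v\to w}w.$$
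This is $K_0(C^*(G))$. Write $K_m[i,j]$ for the group of the subgraph of $E_m$ induced on levels $i,\dots,j$.

**Lemma 1.** *Let $\alpha\le i\le j\le n$, and put $w_l=\prod_{i\le h<l}(1-x^{m_h})$. Then*
$$K_m[i,j]\cong R/w_{j+1}R,\qquad (l,a)\mapsto x^{a+m_l}w_l .$$

*Proof.* Translation of the second coordinate makes $K_m[i,j]$ an $R$-module. It has generators $v_l=(l,0)$ and relations $v_l=x^{m_l}(v_l+\dots+v_j)$. In terms of $u_l=v_l+\dots+v_j$ and $u_{j+1}=0$, these relations read $u_{l+1}=(1-x^{m_l})u_l$. So $u_l=w_lu_i$, and the only remaining relation is $w_{j+1}u_i=0$. ∎

A *filtered endomorphism* of $I/I^{n+1}$ is an additive endomorphism preserving each $I^i/I^{n+1}$. It acts on $I^i/I^{i+1}$ as multiplication by some $d_i\in\mathbb Z/r$. We call $(d_1,\dots,d_n)$ its *symbol*.

**Proposition 2.** *Let $m,m'$ be free and $n\ge1$. Then $C_m\sim C_{m'}$ if and only if the sequence*
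$$d_i=\frac{m'_0\cdots m'_{i-1}}{m_0\cdots m_{i-1}}\in\mathbb Z/r\qquad(1\le i\le n)\tag{2}$$
*is a symbol.*

*Proof.* The non-base vertices of $E_m$ span an acyclic subgraph. Their relations can therefore be used to eliminate them from the presentation of $K(E_m)$, and what remains is the presentation of $K(\Gamma_m)$. By Lemma 1 for the levels $0,\dots,n$, the map
$$\kappa_m:\mathbb Z^n\to I/I^{n+1},\qquad \mathbf e_i\mapsto x^{m_i}w_i\quad(1\le i\le n)$$
has as its kernel the row lattice of $C_m$. Moreover,
$$\kappa_m(\mathbf e_i)\equiv m_0\cdots m_{i-1}(1-x)^i\pmod{I^{i+1}}.\tag{3}$$
By downward induction, $\kappa_m$ maps the span of $\mathbf e_i,\dots,\mathbf e_n$ onto $I^i/I^{n+1}$.

Suppose $UC_mV=C_{m'}$ with $U,V$ unitriangular. Right multiplication by $V$ carries $\ker\kappa_m$ onto $\ker\kappa_{m'}$. It induces a filtered endomorphism, whose symbol is (2) by (3).

Conversely, let $\theta$ have symbol (2). Then $\theta\kappa_m(\mathbf e_i)\equiv\kappa_{m'}(\mathbf e_i)\pmod{I^{i+1}}$. So there is a unitriangular $V$ with $\theta\kappa_m(y)=\kappa_{m'}(yV)$ for all $y$. The rows of $C_mV$ lie in $\ker\kappa_{m'}$, so $C_mV=UC_{m'}$ for an integer matrix $U$. Both $C_m$ and $C_{m'}$ are upper triangular with diagonal entries $r$. Hence $U=C_mVC_{m'}^{-1}$ is unitriangular. ∎

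## 3. Duality

Consider the ideals $\mathfrak a=(s,t)$ and $\mathfrak g=(g_r(s),g_r(t))$ of $\mathbb Z[s,t]$. Let $J$ be the kernel of the natural surjection
$$\mathbb Z[s,t]\longrightarrow\bigoplus_{d\ge0}\frac{\mathfrak g+\mathfrak a^d}{\mathfrak g+\mathfrak a^{d+1}}.$$
Thus $J$ is a homogeneous ideal, and a form of degree $d$ lies in $J$ exactly when it lies in $\mathfrak g+\mathfrak a^{d+1}$.

**Proposition 3.** *A sequence $(d_1,\dots,d_n)\in(\mathbb Z/r)^n$ is a symbol if and only if the homomorphism from forms of degree $n-1$ to $\mathbb Q/\mathbb Z$ given by*
$$s^{i-1}t^{n-i}\longmapsto d_i/r\qquad(1\le i\le n)$$
*vanishes on $J_{n-1}$.*

*Proof.* Identify $I/I^{n+1}$ with the finite ring $M=\mathbb Z[t]/(g_r,t^n)$, so that $I^i$ corresponds to $t^{i-1}M$. Define a pairing $M\times M\to\mathbb Q/\mathbb Z$ by
$$\langle a,b\rangle=\text{the coefficient of }t^{n-1}\text{ in }ab/g_r\in\mathbb Q[[t]],\quad\text{modulo }\mathbb Z.$$
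It is well defined. The value $\langle t^i,t^j\rangle$ is $0$ if $i+j\ge n$, and is $1/r$ if $i+j=n-1$. So an element of $t^hM\setminus t^{h+1}M$ pairs nontrivially with $t^{n-1-h}$. It follows that
$$(t^{n-i}M)^\perp=t^iM\qquad(0\le i\le n).\tag{4}$$
In particular, the pairing is perfect.

Additive endomorphisms $\theta$ of $M$ therefore correspond bijectively to additive characters
$$\chi:\ M\otimes_{\mathbb Z}M=\mathbb Z[s,t]/\big(\mathfrak g+(s^n,t^n)\big)\longrightarrow\mathbb Q/\mathbb Z,\qquad\chi(s^it^j)=\langle\theta(t^i),t^j\rangle .$$
By (4), $\theta$ is filtered if and only if $\chi(s^it^j)=0$ whenever $i+j\ge n$. In that case its symbol is given by $\chi(s^{i-1}t^{n-i})=d_i/r$.

So filtered endomorphisms are the characters of $\mathbb Z[s,t]/(\mathfrak g+\mathfrak a^n)$. Taking the symbol is restriction to the subgroup
$$(\mathfrak g+\mathfrak a^{n-1})/(\mathfrak g+\mathfrak a^n)=\mathbb Z[s,t]_{n-1}/J_{n-1}.$$
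Every character of a subgroup extends, because $\mathbb Q/\mathbb Z$ is divisible. ∎

## 4. The ideal $J$

For a prime power $p^j$ with $j\ge1$, put
$$F_{p^j}=(st)^{p^{j-1}-1}\big(s^{\varphi(p^j)}-t^{\varphi(p^j)}\big).$$

**Proposition 4.** *The ideal $J$ is generated by $r$ and the forms $(r/p^j)F_{p^j}$ for $p^j\mid r$.*

Multiplication by $st$ identifies $\mathbb Z[s,t]/\mathfrak g$ with an additive summand of $\mathbb Z[\mathbb Z/r\times\mathbb Z/r]$. So this proposition is essentially a rank-two case of Hales's description [Ha] of graded group rings. We give a self-contained proof of the form we need.

*Proof.* Both ideals contain $r$, so it suffices to compare them after tensoring with the $p$-adic integers $\mathbb Z_p$, for each $p\mid r$. Let $p^k$ be the exact power of $p$ dividing $r$. The polynomial $g_r/g_{p^k}$ has constant term $r/p^k$, so over $\mathbb Z_p$ it is invertible modulo every power of $t$. We may therefore assume $r=p^k$ and work in $S=\mathbb Z_p[s,t]$.

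For $1\le j\le k$, write
$$G_j=g_{p^j},\qquad e_j=\varphi(p^j),\qquad f_j=F_{p^j},\qquad\delta_j=\deg f_j=p^j+p^{j-1}-2 .$$
Let $J'=(p^k,\,p^{k-1}f_1,\dots,f_k)$. Steps 1–3 show that $J'\subset J$, and Step 4 shows equality.

**Step 1: a polynomial vanishing at roots of unity.** With $x=1+s$ and $y=1+t$, put
$$P_j=\prod_{b=1}^{p^j-1}(x-y^b)\prod_{b=1}^{p^{j-1}-1}(y-x^{pb}).$$
Then $P_j\in\mathfrak a^{\delta_j}$, and its part of degree $\delta_j$ is
$$\Pi_j=\prod_{b=1}^{p^j-1}(s-bt)\prod_{b=1}^{p^{j-1}-1}(t-pbs).$$

Let $\xi,\eta\ne1$ be $p^j$-th roots of unity. If the order of $\xi$ is at most that of $\eta$, then $\xi$ is a power of $\eta$. Otherwise $\eta$ is a power of $\xi^p$. In both cases $P_j$ vanishes at $(x,y)=(\xi,\eta)$.

Divide $P_j$ by the monic polynomial $G_j(s)$, and then divide the remainder by $G_j(t)$. The final remainder has degree less than $p^j-1$ in each variable. It vanishes on a $(p^j-1)\times(p^j-1)$ grid, so it is zero. Thus
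$$P_j=X\,G_j(s)+Y\,G_j(t).$$
Modulo $p$, these are divisions by the monomials $s^{p^j-1}$ and $t^{p^j-1}$. Since $P_j\in\mathfrak a^{\delta_j}$, we obtain
$$X,Y\in pS+\mathfrak a^{p^{j-1}-1}.\tag{5}$$

**Step 2: $p^{k-j}\Pi_j\in J$.** Consider
$$\rho(t)=p^{k-j}\frac{G_j(t)}{G_k(t)}=\prod_{l=j+1}^k\frac p{\Phi_{p^l}(1+t)}\in\mathbb Q_p[[t]],$$
where $\Phi_{p^l}$ is the cyclotomic polynomial. We have $\Phi_{p^l}(1+t)=pu_l(t)+t^{e_l}$, with $u_l\in\mathbb Z[t]$ and $u_l(0)=1$. Hence
$$\frac p{\Phi_{p^l}(1+t)}=\sum_{h\ge0}(-p)^{-h}\,t^{he_l}\,u_l(t)^{-h-1}.$$
Since $e_l\ge p^j$ for $l>j$, the coefficient of $t^d$ in this series lies in $p^{-\lfloor d/p^j\rfloor}\mathbb Z_p$. The series with this property form a ring, so $\rho$ has it too. In particular, $\rho$ is integral in degrees below $p^j$, and $p\rho$ is integral in degrees below $2p^j$.

By (5), the series $X\rho(s)$ and $Y\rho(t)$ are therefore integral in all total degrees at most $\delta_j$. Let $X^*,Y^*\in S$ be their truncations to these degrees. Then
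$$X^*G_k(s)+Y^*G_k(t)\equiv p^{k-j}P_j\equiv p^{k-j}\Pi_j\pmod{\mathfrak a^{\delta_j+1}},$$
which proves the claim.

**Step 3: changing generators.** Put $w=s^{p-1}-t^{p-1}$, $H_0=1$, and
$$H_j=(st)^{p^{j-1}-1}w^{p^{j-1}}\qquad(j\ge1).$$
We claim that
$$\Pi_j\equiv H_j\equiv f_j\pmod{(pH_{j-1},\,p^2H_{j-2},\dots,p^jH_0)}.\tag{6}$$

Over $\mathbb Z_p$ we have $w=\prod_{\omega^{p-1}=1}(s-\omega t)$. The linear factors of $\Pi_j$ can be matched with those of $H_j$ so that matched factors agree modulo $p$. Write each factor of $\Pi_j$ as its partner plus a multiple of $p$, and expand. Every term other than $H_j$ is, for some $a\ge1$, a multiple of $p^a$ times $H_j$ with $a$ linear factors removed.

If $a\ge j$, the term is divisible by $p^j$. If $a<j$, the multiplicity of each linear factor in $H_j$ exceeds its multiplicity in $H_{j-a}$ by $p^{j-1}-p^{j-a-1}\ge a$. So the term is divisible by $p^aH_{j-a}$. This proves the first congruence.

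For the second, expand
$$f_j=(st)^{p^{j-1}-1}\sum_{b=1}^{p^{j-1}}\binom{p^{j-1}}b\,w^b\,t^{(p-1)(p^{j-1}-b)}.$$
The last term is $H_j$. For any other term put $a=j-1-v_p(b)\ge1$. The binomial coefficient is divisible by $p^a$, and $b\ge p^{j-a-1}$. So the term is divisible by $p^aH_{j-a}$, which proves (6).

By (6) and induction on $j$, the three families $(p^{k-j}\Pi_j)_j$, $(p^{k-j}H_j)_j$ and $(p^{k-j}f_j)_j$ generate the same ideal once $p^k$ is adjoined. Step 2 now gives $J'\subset J$.

**Step 4: there are no further relations.** Put $\Delta=\delta_1+\dots+\delta_k$. We first show that, as $d\to\infty$,
$$\log_p|S/(\mathfrak g+\mathfrak a^d)|\ \ge\ \Delta d-O(1).\tag{7}$$

Let $\mathcal O$ be $\mathbb Z_p$ with the $p^k$-th roots of unity adjoined. It is a discrete valuation ring, totally ramified of degree $e_k$. Normalize its valuation by $v(p)=1$. A root of unity $\xi$ of order $p^j$ has $v(\xi-1)=1/e_j$.

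Evaluate at all points $(s,t)=(\xi-1,\eta-1)$, where $\xi,\eta\ne1$ are $p^k$-th roots of unity. By Vandermonde's determinant, this embeds $\Lambda=(S/\mathfrak g)\otimes_{\mathbb Z_p}\mathcal O$ as a subring of finite index in $T=\prod_{(\xi,\eta)}\mathcal O$. The number of pairs whose larger order is $p^j$ equals
$$(p^j-1)^2-(p^{j-1}-1)^2=e_j\delta_j.$$
Therefore
$$\log_p|T/\mathfrak a^dT|=e_k\,d\sum_{(\xi,\eta)}\min\big(v(\xi-1),v(\eta-1)\big)=e_k\Delta d .$$
On the other hand,
$$|T/\mathfrak a^dT|\le|T/\Lambda|\cdot|\Lambda/\mathfrak a^d\Lambda|=|T/\Lambda|\cdot|S/(\mathfrak g+\mathfrak a^d)|^{e_k}.$$
This proves (7).

For a homogeneous ideal $L\subset S$ containing $p^k$, let $L[j]\subset\mathbb F_p[s,t]$ be the reduction of the ideal $\{F:p^{k-j}F\in L\}$. The successive quotients of the $p$-adic filtration of $S/L$ are $\mathbb F_p[s,t]/L[j]$. Hence
$$\log_p|(S/L)_d|=\sum_{j=1}^k\dim\big(\mathbb F_p[s,t]/L[j]\big)_d .\tag{8}$$
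We know that $(\bar f_j)\subset J'[j]\subset J[j]$. So for $L=J$, the $j$-th summand in (8) is at most $\delta_j$.

Suppose some $J[j]$ contains a form $F$ not divisible by $\bar f_j$. Then $D=\gcd(F,\bar f_j)$ has degree less than $\delta_j$. Two coprime binary forms generate all forms of sufficiently large degree, so $J[j]$ contains all multiples of $D$ of large degree. By (8), $\log_p|(S/J)_d|\le\Delta-1$ for all large $d$. Summing over degrees contradicts (7).

Thus $J[j]=J'[j]=(\bar f_j)$ for all $j$. By (8), the ideals $J'\subset J$ have the same finite index in every degree, so they are equal. ∎

## 5. Proofs of Theorem A and Corollary B

**Proposition 5.** *A sequence $(d_1,\dots,d_n)\in(\mathbb Z/r)^n$ is a symbol if and only if*
$$d_{i+\varphi(p^j)}\equiv d_i\pmod{p^j}\qquad\text{whenever }p^j\mid r\text{ and }p^{j-1}\le i\le n+1-p^j.\tag{9}$$

*Proof.* Write $\mu_i=s^{i-1}t^{n-i}$. The products of $F_{p^j}$ with a monomial that have degree $n-1$ are the differences $\mu_{i+\varphi(p^j)}-\mu_i$ with
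$$i-1\ge p^{j-1}-1\qquad\text{and}\qquad n-i-\varphi(p^j)\ge p^{j-1}-1.$$
This is the range of $i$ in (9). By Proposition 4, $J_{n-1}$ is spanned by the $r\mu_i$ and by these differences multiplied by $r/p^j$. Now apply Proposition 3. ∎

*Proof of Theorem A.* For $n=0$ all the algebras are $C(\mathbb T)$. Let $n\ge1$. By Facts 1 and 2 and Proposition 2, statements 1 and 2 both say that the sequence (2) is a symbol. For that sequence,
$$\frac{d_{i+e}}{d_i}=\frac{m'_i\cdots m'_{i+e-1}}{m_i\cdots m_{i+e-1}}.$$
So condition (9) is exactly statement 3. ∎

*Proof of Corollary B.* By Theorem A, the classes are the cosets of a subgroup of $((\mathbb Z/r)^\times)^{n+1}$. They therefore have equal size. Use the coordinates $m_n$ and $d_i=m_0\cdots m_{i-1}$ for $1\le i\le n$. Then $1/N(r,n)$ is the proportion of sequences of units that satisfy (9). By the Chinese remainder theorem, we may assume $r=p^k$.

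The conditions for $p^j$ say that $d$ modulo $p^j$ has period $\varphi(p^j)$ on the interval $[p^{j-1},\,n+1-p^{j-1}]$. There are $\nu(p^j)$ of them, and each prescribes a different entry in terms of an earlier one. Modulo $p$, the proportion of solutions is thus $(p-1)^{-\nu(p)}$.

For $j\ge2$, the conditions for $p^{j-1}$ imply that the conditions for $p^j$ hold modulo $p^{j-1}$. Hence, among the lifts of a solution from modulus $p^{j-1}$ to modulus $p^j$, the proportion of solutions is $p^{-\nu(p^j)}$. Multiplying these proportions gives the formula. ∎

The earlier results for free weights are special cases. For $n=3$, the only nontrivial invariant is $m_1m_2$ modulo $3$, present when $3\mid r$, as in [ERRS1]. In general, $N(r,n)>1$ exactly when $n\ge p$ for some odd prime $p\mid r$, or when $n\ge5$ and $4\mid r$. This is the main theorem of [JKR].

## 6. Proof of Theorem C

### The invariants $\alpha$ and $Z$

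We use the standard description of ideals and $K$-theory for graph algebras [Ra, Chapters 4 and 7].

The gauge-invariant ideals of $C^*(E_m)$ are the ideals generated by projections, so stable isomorphisms preserve them. Every vertex of $E_m$ lies on exactly one cycle. Hence these ideals correspond to the *hereditary* sets of cycles, meaning those closed under following edges.

Let $X$ be a difference of two hereditary sets. The corresponding subquotient has $K_0$-group $K(X)$, computed from the induced subgraph. Inclusions of ideals and quotient maps act on vertex classes in the obvious way. If $X$ is a single cycle, then $K(X)=\mathbb Z$, and each vertex represents the positive generator.

Suppose $\mathcal L(r;m)$ and $\mathcal L(r;m')$ are stably isomorphic. By Fact 1, so are $C^*(E_m)$ and $C^*(E_{m'})$. We obtain an isomorphism between the posets of cycles, ordered by reachability. We also obtain order isomorphisms between the $K_0$-groups of corresponding subquotients, compatible with inclusions and quotients.

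The level of a cycle is the length of a longest chain of cycles leading to it, so levels are preserved. The set $Z(m)$ consists of the levels with more than one cycle. Hence $Z(m)=Z(m')$.

If $i<\alpha(m)$, the relation at $(i,0)$ kills level $i+1$, so $K_m[i,i+1]\cong\mathbb Z$. If $i=\alpha(m)<n$, Lemma 1 shows that $K_m[i,i+1]$ maps onto $R/I^2\cong\mathbb Z\oplus\mathbb Z/r$, so it is not cyclic. Hence $\alpha(m)=\alpha(m')$.

From now on we assume that $\alpha$ and $Z$ agree for $m$ and $m'$.

### The case $Z=\emptyset$

Fact 2 applies. With $\tilde m=(m_\alpha,\dots,m_n)$, we have
$$C_m=\begin{pmatrix}T&X\\0&C_{\tilde m}\end{pmatrix}=\begin{pmatrix}1&0\\0&C_{\tilde m}\end{pmatrix}\begin{pmatrix}T&X\\0&1\end{pmatrix},$$
where $T$ is unitriangular of size $\alpha$. So $C_{\tilde m}\sim C_{\tilde m'}$ implies $C_m\sim C_{m'}$. The converse follows by passing to lower right blocks. Theorem A finishes this case.

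### The case $Z\neq\emptyset$: sufficiency

Multiplying $m$ by a unit does not change the fixed point algebra. It remains to see that $\Gamma_m$ does not depend on the unit $m_\alpha$, nor on $m_n$ when that is a unit.

Level $\alpha$ can be entered only at $(\alpha,0)$. For each $j>\alpha$ and each $a$, exactly one path starts at $(\alpha,0)$, does not return there, and leaves level $\alpha$ by an edge to $(j,a)$. This holds for every unit $m_\alpha$. If $m_n$ is a unit, every path entering level $n$ has a unique continuation up to its first visit to $(n,0)$. So neither weight affects $\Gamma_m$, and Fact 1 gives the isomorphism.

### The case $Z\ne\emptyset$: necessity

Assume the algebras are stably isomorphic. For $l\in Z$, the isomorphism of posets acts on level $l$ by a permutation $\pi_l$ of $\mathbb Z/r$. If $l,l+1\in Z$, then $\pi_l=\pi_{l+1}$, because $(l+1,a)$ is the only vertex on level $l+1$ reachable from $(l,a)$. We say that $\pi$ has *slope* $c$ if $\pi(a)=ca+b$ for some $b$.

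Let $[i,j]$ be a maximal interval of indices with unit weights, containing an index strictly between $\alpha$ and $n$.

**Claim.** *There is a unit $c$ such that $m'_l=cm_l$ for all $l\in[i,j]$ with $\alpha<l<n$. Moreover, $\pi_{i-1}$ has slope $c$ if $i>\alpha$, and $\pi_{j+1}$ has slope $c$ if $j<n$.*

The claim implies the theorem. Indeed, two consecutive such intervals are separated by a block of levels in $Z$ carrying a single permutation, so their constants $c$ agree.

*Proof of the claim.* Let $j^+=\min(j+1,n)$, and define $w_l,w'_l$ as in Lemma 1, starting at level $i$. Then $w_lR=w'_lR=I^{l-i}$ for $i\le l\le j+1$. Lemma 1 identifies both $K_m[i,j^+]$ and $K_{m'}[i,j^+]$ with $R$ if $j<n$, and with $R/I^{n-i+1}$ if $j=n$.

Let $\theta$ be the induced additive automorphism of this group. It preserves $I^{l-i}$ for $i\le l\le j+1$, since this subgroup is generated by the vertices on levels $l,\dots,j^+$. Since $\theta$ also respects the positive generator of each cycle,
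$$\theta(w_l)\equiv w'_l\pmod{I^{l-i+1}}\qquad(i\le l\le j^+),\tag{10}$$
$$\theta(x^aw_{j+1})=x^{\pi_{j+1}(a)}w'_{j+1}\qquad\text{if }j<n.\tag{11}$$
For a unit $c$, let $\psi_c$ be the ring automorphism $x\mapsto x^c$. We show that
$$\theta(y)=u\,\psi_c(y)\quad\text{for all }y\in I,\qquad\text{for some }u\in R\text{ and some unit }c.\tag{12}$$

*Case 1: $i>\alpha$.* Then $i-1\in Z$ and $i<n$. Write $\pi=\pi_{i-1}$. Adjoining the loop at $(i-1,a)$ to the levels $i,\dots,j^+$ adds a free generator and the single relation
$$0=\sum_{l=i}^{j^+}(l,a)=x^a\sum_{l=i}^{j^+}(w_l-w_{l+1})=x^a .$$
So the kernel of the induced map on $K_0$ is the infinite cyclic group $\mathbb Zx^a$. It follows that $\theta(x^a)=\pm x^{\pi(a)}$. The sign is $+$, by (10) for $l=i$.

Next, $\theta(x^aw_{i+1})\equiv w'_{i+1}\pmod{I^2}$ for every $a$. If $j>i$, this follows from (10) because $\theta$ preserves $I^2$. If $j=i$, it follows from (11). Thus
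$$x^{\pi(a)}-x^{\pi(a+m_i)}\equiv1-x^{m_i'}\pmod{I^2},$$
which says that $\pi(a+m_i)=\pi(a)+m'_i$. So $\pi$ has slope $c=m_i'/m_i$, and $\theta=x^{\pi(0)}\psi_c$. This gives (12).

*Case 2: $i=\alpha$.* Then $i<j<n$. Write $\pi=\pi_{j+1}$ and $\Sigma=1+x+\dots+x^{r-1}$. We have
$$(1-x^{m_j})\sum_{a=0}^{r-1}a\,x^{am_j}=\Sigma-r .$$
Since $w_j\in I$, we have $\Sigma w_j=0$. Hence $-rw_j=\sum_a a\,x^{am_j}w_{j+1}$, and the same identity holds for $m'$. Applying $\theta$ and using (10) and (11) gives
$$\sum_{a=0}^{r-1}a\,\big(x^{\pi(am_j)}-x^{am'_j}\big)\,w'_{j+1}\ \in\ r\,w'_{j+1}R .$$
The annihilator of $w'_{j+1}$ is $\mathbb Z\Sigma$, because $1$ is the only $r$-th root of unity at which $w'_{j+1}$ vanishes. Therefore
$$\sum_a a\,\big(x^{\pi(am_j)}-x^{am'_j}\big)\in rR+\mathbb Z\Sigma.$$
The coefficient of $x^{\pi(b)}$ in this element is $b/m_j-\pi(b)/m'_j$ modulo $r$, so this quantity is independent of $b$. Thus $\pi$ has slope $c=m'_j/m_j$.

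The elements $\psi_c(w_{j+1})$ and $w'_{j+1}$ generate the same ideal. Choose $u\in R$ with $u\psi_c(w_{j+1})=x^{\pi(0)}w'_{j+1}$. By (11), $\theta$ and $u\psi_c$ agree on $I^{j+1-i}$. This subgroup has finite index in $I$, and $R$ is torsion free. So they agree on $I$, which gives (12).

*Conclusion.* In both cases, substituting (12) into (10) gives
$$m'_i\cdots m'_{l-1}=u(1)\,c^{\,l-i}\,m_i\cdots m_{l-1}\quad\text{in }\mathbb Z/r\qquad(i<l\le j^+).$$
Dividing consecutive equations shows that $m_l'=cm_l$ for $i<l<j^+$. In Case 1 this also holds for $l=i$, by the definition of $c$.

It remains to find the slope of $\pi_{j+1}$ in Case 1 when $j<n$. There $\psi_c(w_{j+1})=w'_{j+1}$, so
$$\theta(x^aw_{j+1})=x^{ca+\pi_{i-1}(0)}w'_{j+1}.$$
Compare this with (11) and evaluate at a primitive $r$-th root of unity. We find that $\pi_{j+1}$ has slope $c$. This proves the claim and Theorem C. ∎

**Remark.** The unit $c$ cannot be omitted, since $\mathcal L(r;cm)=\mathcal L(r;m)$. For the same reason, the congruences between individual weights in [GZ, Theorems 5.1 and 5.3] cannot be necessary unless a common unit factor is allowed. An isomorphism may permute the cycles within a level. This is why we used Fact 2 only for graphs with one cycle on each level.
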